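\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Gauss--Manin leaves, arithmetic Hermite--Lindemann, and Manin kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\dl}{\partial\ell n}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\begin{document}
\maketitle

\begin{abstract}
We obtain arithmetic counterparts of the functional Lindemann--Weierstrass theorems of Bertrand and Pillay and of Manin's theorem of the kernel. For a family of $1$-motives over $\overline\Q$, the algebraic points on any leaf of the Gauss--Manin connection form an algebraic variety contained in the leaf. It follows that a transcendental solution of a logarithmic equation of Baker type, on an arbitrary nonconstant semiabelian variety, is algebraic at only finitely many algebraic points. The same holds for the Taylor expansions of a nontorsion point of the Manin kernel of a traceless abelian variety. For instance, a transcendental Picard solution of the sixth Painlev\'e equation has algebraic Cauchy data at no more than one point.
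\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be the universal vectorial extension of a semiabelian variety over a function field. In \cite{LW} and \cite{BP}, Bertrand and Pillay study the transcendence of the solutions of logarithmic equations $\dl_G(y)=a$, viewed as \emph{functions}. The theorems of Lindemann and Weierstrass, which serve as their model, are about \emph{values}. So suppose that $G$ and $a$ are defined over $\overline\Q(t)^{alg}$. At which algebraic points can a transcendental solution take an algebraic value?

When $G$ is not constant, the two standard methods do not answer this question. The equation is nonlinear, which rules out the Siegel--Shidlovskii theorem. Its solutions live on a hyperbolic covering of the base, where the Schneider--Lang theorem says nothing. Moreover a solution depends on integration constants, which are arbitrary complex numbers. We treat the question in three steps.

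\vspace{2mm}

The first concerns linear equations. We show in \S 2.2 and \S 4 that for a family of $1$-motives, over a base of any dimension, the algebraic points of a leaf of the Gauss--Manin connection are the algebraic points of an algebraic subvariety of the leaf. No hypothesis is made on the leaf, on the monodromy or on the endomorphisms of the fibres, and the degrees of the points are not bounded.

The second concerns logarithmic equations. We consider those whose right-hand side is the derivative of a rational vector plus a $\overline\Q$-linear combination of logarithmic derivatives of rational points. They include all the equations of the Lindemann--Weierstrass problem of \cite{LW}, \cite{BP}, with no restriction on the toric rank or on the semiconstant part. By \S 2.3 and \S 4, each of their transcendental solutions has a finite exceptional set. On $\Gm$, this statement contains the Hermite--Lindemann and Gelfond--Schneider theorems.

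The third concerns Manin kernels. The theorem of the kernel says that on a traceless abelian variety, a solution of Manin's equation which is an algebraic function is torsion. We prove in \S 2.4 and \S 5 that it suffices for the solution to have algebraic Taylor coefficients at infinitely many points. Two points suffice if the fibres there are simple and not isomorphic. We also show that solutions with algebraic initial data on unrelated fibres are algebraically independent functions.

\vspace{2mm}

The closest earlier result that we know is due to Movasati \cite[Theorem 2]{Mov}. He showed, using W\"ustholz's work on elliptic periods, that a transcendental leaf of Ramanujan's vector field has at most one algebraic point. His leaves are level sets of complete elliptic integrals of the second kind, and the idea of comparing two points of a leaf through a linear relation between periods comes from there.

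In our setting, the integration constants are obtained by applying the \emph{inverse} of a period matrix to a vector of logarithms, so the relations to be studied look nonlinear. Cartier duality, which is the general form of Legendre's relations, makes them linear in the periods of the dual $1$-motive. They then fall under W\"ustholz's analytic subgroup theorem \cite{Wu}, in the form given by Huber and W\"ustholz \cite{HW}. This is our only input from transcendence theory. The passage from pairs of points to finiteness is an elementary case of the argument for Hodge loci in \cite{CDK}.

We should say what is not proved. We obtain the transcendence of values, but not their algebraic independence, and we do not treat arbitrary right-hand sides; see \S 4.3. A preprint on algebraic relations among periods \cite{OAI} has just been announced. We have not seen its statements, and nothing below depends on it.

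\section{Statements of results}

\subsection{Preliminaries on logarithmic equations and 1-motives}

Throughout, $k=\overline\Q\subset\C$. Let $S$ be a smooth connected affine curve over $k$, with a nowhere vanishing vector field $\partial$, and let $K=k(S)$. We write $\tilde S$ for the universal covering of $S(\C)$, and $s$ for the image in $S$ of $\tilde s\in\tilde S$.

Let $B/S$ be an extension of an abelian scheme $A$ by a split torus. Every semiabelian variety over $k(t)^{alg}$ has such a model for some $S$. Let
$$0\to W\to G\to B\to 0$$
be the universal vectorial extension $G=\tilde B$. We identify $W$ with its Lie algebra. The kernel of $\exp_G$ is the local system of the groups $H_1(B_s,\Z)$. On $\tilde S$ it is a fixed lattice $H_\Z$, and each fibre of $LG$ is identified with $H_\C=H_\Z\otimes\C$. The Gauss--Manin connection $\partial_{LG}$ has $H_\C$ as its space of horizontal sections. The logarithmic derivative $\dl_G$ of the canonical $\partial$-group structure of $G$ is defined over $k$, and satisfies
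$$\dl_G(\exp_G u)=\partial_{LG}(u)$$
for holomorphic sections $u$ of $LG$. For all this, see \cite{LW} and its appendix.

\vspace{2mm}

We use Deligne's $1$-motives $M=[u:\Z^m\to B]$, where for the moment $B$ is a semiabelian variety over $k$; see \cite[\S 10]{D3} and \cite{HW}. Choose a lift $\tilde u:\Z^m\to\tilde B(k)$ of $u$. The de Rham and Betti realizations of $M$ are then
\begin{equation}\label{real}
\begin{aligned}
H_\dR(M)&=L\tilde B(k)\oplus k^m,\\
H_\Z(M)&=\{(v,n)\in L\tilde B(\C)\times\Z^m:\ \exp_{\tilde B}v=\tilde u(n)\}.
\end{aligned}
\end{equation}
They are a $k$-structure and a lattice in the same complex vector space $H_\C(M)$. A vector of $H_\C(M)$ is called \emph{algebraic} if it lies in $H_\dR(M)$, and \emph{rational} if it lies in $H_\Q(M)=H_\Z(M)\otimes\Q$.

Up to isogeny, $1$-motives over $k$ form an abelian category, on which both realizations are exact and faithful. \emph{Submotives} are taken in this category. Suppose that $B$ is an abelian variety and that $M_0\subset M$ is a submotive. Then $H_\Q(M_0)\cap H_1(B,\Q)$ is the homology of an abelian subvariety of $B$. If this intersection is zero, we say that $M_0$ has \emph{weight zero}, and in that case
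\begin{equation}\label{wt0}
H_\C(M_0)\subset W(\C)\oplus\C^m .
\end{equation}
Indeed $M_0$ is then of the form $[\Z^j\to0]$, so its de Rham realization maps to $0$ in $LB$.

Finally, let $V$ be a $\Q$-vector space of finite dimension. The \emph{support} of a subset $D\subset V\otimes\C$ is the smallest $\Q$-subspace $N\subset V$ such that $D\subset N\otimes\C$.

\subsection{Algebraic points on Gauss--Manin leaves}

Let $T$ be a smooth connected variety over $k$. Let $\mathcal M=[\Z^m\to\mathcal B]$ be a $1$-motive over $T$, where $\mathcal B$ is an extension of a polarized abelian scheme by a split torus. Its de Rham realization is a vector bundle over $T$, whose total space $\mathcal V$ is a variety over $k$. A \emph{leaf} is the subset of $\mathcal V(\C)$ obtained from one vector by parallel transport, for the local system $H_\Z(\mathcal M)$, along all paths in $T(\C)$.

\begin{Theorem}\label{leaf}
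For every leaf $\Lambda$ there is a closed subvariety $Z\subset\mathcal V$ over $k$, possibly empty or reducible, such that
$$Z(\C)\subset\Lambda\qquad\text{and}\qquad Z(k)=\Lambda\cap\mathcal V(k).$$
\end{Theorem}

In particular, when $T$ is a curve, a multivalued horizontal section which takes algebraic values above infinitely many algebraic points is an algebraic function.

The comparison of two points of a leaf, on which the proof rests, has the following consequence for the Riemann--Hilbert correspondence in rank one. Over $\C$, a given character is the monodromy of a connection for \emph{every} complex structure on a surface. Over $k$, the curve is usually determined.

\begin{Corollary}\label{RH}
Let $X,X'$ be smooth projective curves of genus $\geq2$ over $k$, each equipped with a line bundle and a holomorphic connection defined over $k$. Suppose that an orientation preserving homeomorphism $h:X(\C)\to X'(\C)$ identifies the two monodromy characters. If these have infinite order and the Jacobian of $X$ is simple, then there is an isomorphism $X\to X'$ which acts as $\pm h$ on $H_1$.
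\end{Corollary}

\subsection{Hermite--Lindemann for nonconstant groups}

We return to $G=\tilde B$ over the curve $S$. Let us say that $a$ is of \emph{Baker type} if
\begin{equation}\label{baker}
a=\partial_{LG}(x)+\sum_{j=1}^m c_j\,\dl_G(g_j),\qquad x\in LG(S),\quad g_j\in G(S),\quad c_j\in k.
\end{equation}
The case $m=0$ is the Lindemann--Weierstrass problem of \cite{LW}, \cite{BP}. When $B$ is abelian, (\ref{baker}) says that the class of $a$ modulo derivatives lies in the $k$-span of the values of the classical Manin map, as in \cite[\S 2.4]{BP}.

Fix logarithms of the $g_j$ on $\tilde S$. The solutions of $\dl_G(y)=a$ on $\tilde S$ are the sections
\begin{equation}\label{sol}
y=\exp_G\Big(x+\sum_j c_j\log g_j+\beta\Big),\qquad\beta\in H_\C .
\end{equation}
We call $\tilde s\in\tilde S$ an \emph{exceptional point} of $y$ if $s\in S(k)$ and $y(\tilde s)\in G_s(k)$. The \emph{exceptional set} of $y$ is the image in $S(k)$ of the set of these points. It therefore takes all branches of $y$ into account.

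\begin{Theorem}\label{HL}
Let $a$ be of Baker type, and let $y$ be a solution of $\dl_G(y)=a$. Then either $y$ is algebraic over $K$, or its exceptional set is finite.
\end{Theorem}

For $G=\Gm$ and $y=e^t$, the exceptional set is stable under multiplication by integers. So its finiteness is the Hermite--Lindemann theorem. In the same way, $y=t^c$ gives the Gelfond--Schneider theorem.

For abelian schemes and $m=0$ we can be more precise. We say that $\tilde s$ and $\tilde s'$ \emph{have the same period} if they define the same Hodge structure on $H_\Z$. The fibres $A_s$ and $A_{s'}$ are then isomorphic.

\begin{Theorem}\label{two}
Suppose that $B=A$ is an abelian scheme, and let $y=\exp_G(x+\beta)$ with $x\in LG(S)$ and $\beta\in H_\C$.

(i) If $\beta\in H_\Q$, the exceptional set of $y$ is $\{s\in S(k): x(s)\in W_s\}$.

(ii) If $\beta\notin H_\Q$ and $y$ has an exceptional point at which the fibre is simple, then all its exceptional points have the same period.
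\end{Theorem}

Part (i) is the classical transcendence theorem for exponentials of algebraic vectors, applied fibre by fibre. We include it to complete the picture.

\subsection{Manin kernels}

Now let $B=A$ be \emph{traceless}: no nonzero abelian subvariety of $A$ over $K^{alg}$ descends to $k$. The Manin kernel $A^\sharp$ is the image in $A$ of the kernel of $\dl_{\tilde A}$ \cite[Remark 2.11]{BP}. Its points which are holomorphic on $\tilde S$ are the sections
$$y_\beta=\exp_A(\beta),\qquad\beta\in H_\C ,$$
where $\exp_A$ is applied to the image of $\beta$ in $LA$. Put
$$U=\{\beta\in H_\C:\ \beta\in W_{\tilde s}\text{ for all }\tilde s\in\tilde S\}.$$
This is the space of horizontal sections of the maximal unipotent $\partial$-subgroup $U_A$ of $\tilde A$. It need not be zero, as Andr\'e's example in \cite[\S 5.2]{BP} shows. The differential algebraic group $A^\sharp$ has order $2\dim A-\dim U$.

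We say that $y_\beta$ has \emph{algebraic initial data} at $\tilde s$ if $s\in S(k)$ and the Taylor expansion of $y_\beta$ at $\tilde s$ is defined over $k$.

\begin{Theorem}[Arithmetic theorem of the kernel]\label{kernel}
Let $A$ be traceless, and let $y=y_\beta$ be a nontorsion point of $A^\sharp$. Let $E\subset\tilde S$ be the set of points at which $y$ has algebraic initial data. Then the image of $E$ in $S$ is finite. If the fibre is simple at one point of $E$, then all the points of $E$ have the same period.
\end{Theorem}

A point of $A^\sharp$ which is algebraic over $K$ has algebraic initial data at almost all algebraic points. So Theorem \ref{kernel} contains the theorem of the kernel of Manin and Chai over $k$ (\cite{Chai}, \cite[Fact 2.12]{BP}), which is not used in its proof.

\begin{Theorem}\label{indep}
Let $A$ be traceless, with geometrically simple generic fibre. For $i=1,\dots,n$, let $y_i$ be a nontorsion point of $A^\sharp$ with algebraic initial data at $\tilde s_i$. Suppose that $\Hom(A_{s_i},A_{s_j})=0$ for $i\neq j$. Then $(y_1,\dots,y_n)$ is a generic point of $(A^\sharp)^n$ over $\C(S)$. That is, the $y_i$ and their derivatives generate a field of transcendence degree $n(2\dim A-\dim U)$ over $\C(S)$.
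\end{Theorem}

Consider for example the Legendre curve $Y^2=X(X-1)(X-t)$. Here $\tilde S$ is the upper half plane, with coordinate $\tau=\omega_2/\omega_1$ and $t=\lambda(\tau)$. For $\nu\in\C^2\setminus\Q^2$, let $X_\nu$ be the abscissa of the point $\exp(\nu_1\omega_1+\nu_2\omega_2)$. These functions are Picard's transcendental solutions of the sixth Painlev\'e equation with parameters $(0,0,0,\frac12)$; see \cite{Maz}. Call $\tau$ an \emph{algebraic point} of $X_\nu$ if $t$, $X_\nu$ and $dX_\nu/dt$ are algebraic at $\tau$, and $X_\nu\notin\{0,1,t,\infty\}$ there.

\begin{Corollary}\label{picard}
(i) Each $X_\nu$ has at most one algebraic point in the upper half plane.

(ii) Suppose that $n$ of these solutions have algebraic points $\tau_1,\dots,\tau_n$ which correspond to pairwise nonisogenous elliptic curves. Then these solutions and their first derivatives are $2n$ algebraically independent functions over $\C(t)$.
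\end{Corollary}

Since Cauchy data can be prescribed at one point, the bound in (i) is attained. The condition on the derivative cannot be dropped; see \S 5.3.

\section{Supports of algebraic vectors}

\subsection{The dual subgroup theorem}

We start from the subgroup theorem for $1$-motives \cite[Theorem 9.7]{HW}.

\begin{Fact}\label{HWfact}
Let $M$ be a $1$-motive over $k$, and let $\gamma\in H_\Q(M)$. There is a submotive $M_\gamma\subset M$, with $\gamma\in H_\Q(M_\gamma)$, such that every $k$-linear form on $H_\dR(M)$ whose complexification vanishes at $\gamma$ vanishes on $H_\dR(M_\gamma)$.
\end{Fact}

We need the statement in which the two realizations exchange their roles. Cartier duality $M\mapsto M^\vee$ is an exact anti-equivalence. There is a perfect pairing between $H_\C(M)$ and $H_\C(M^\vee)$, functorial in $M$, which takes values in $k$ on algebraic vectors and in $2\pi i\,\Q$ on rational vectors \cite[\S 10.2]{D3}. Only its vanishing will matter, so the factor $2\pi i$ does no harm.

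\begin{Proposition}\label{key}
Let $M$ be a $1$-motive over $k$, and let $D\subset H_\dR(M)$ be a set of algebraic vectors, with support $N\subset H_\Q(M)$.

(i) There is a submotive $M_0\subset M$ such that $N=H_\Q(M_0)$.

(ii) Let $M'$ be another $1$-motive over $k$. Let $\phi:H_\Q(M)\to H_\Q(M')$ be any $\Q$-linear map whose complexification sends $D$ into $H_\dR(M')$. Then $\phi|_N$ is induced by a morphism $M_0\to M'$ of $1$-motives up to isogeny.
\end{Proposition}

\begin{proof}
(i) Let $N^\perp\subset H_\Q(M^\vee)$ be the orthogonal of $N$, and let $\gamma\in N^\perp$. Each $d\in D$ defines a $k$-linear form on $H_\dR(M^\vee)$ which vanishes at $\gamma$. By Fact \ref{HWfact}, applied to $M^\vee$, the set $D$ is orthogonal to $H_\C(M_\gamma)$. The orthogonal of $H_\C(M_\gamma)$ is the complexification of a $\Q$-subspace of $H_\Q(M)$, so it contains $N$. Hence $\gamma\in H_\Q(M_\gamma)\subset N^\perp$.

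Let $\gamma$ run through a basis of $N^\perp$, and let $M_1$ be the sum of the $M_\gamma$. Then $N^\perp=H_\Q(M_1)$, and $M_0=(M^\vee/M_1)^\vee$ is as required.

(ii) The vectors $(d,\phi d)$, for $d\in D$, are algebraic in $M\oplus M'$. The map $v\mapsto(v,\phi v)$ is $\Q$-linear and injective, so their support is the graph of $\phi|_N$. By (i), this graph is $H_\Q(M_2)$ for a submotive $M_2\subset M\oplus M'$. The first projection maps $M_2$ onto $M_0$, and is bijective on $H_\Q$, so it is an isomorphism $M_2\to M_0$. We compose its inverse with the second projection.
\end{proof}

For $D=H_\dR(M)$, part (ii) is the known full faithfulness of the de Rham--Betti realization (\cite{ABB}, \cite{HW}). What we use is that a single vector suffices.

\subsection{Comparing two points}

\begin{Lemma}\label{pair}
Let $A,A'$ be abelian varieties over $k$, and let $\phi$ be an isomorphism from $H_1(A,\Z)$ to $H_1(A',\Z)$. Let $\beta\in H_1(A,\C)$, $x\in L\tilde A(k)$ and $x'\in L\tilde A'(k)$. Suppose that
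$$P=\exp_{\tilde A}(x+\beta)\qquad\text{and}\qquad P'=\exp_{\tilde A'}(x'+\phi\beta)$$
are algebraic points.

(i) If $\beta$ is rational, then $x\in W$.

(ii) If $\beta$ is not rational and $A$ is simple, then $\phi$ is induced by an isomorphism $A\to A'$.
\end{Lemma}

\begin{proof}
Let $M=[\Z\to A]$ be defined by $\tilde u(1)=P$. In the notation (\ref{real}), the vector $b=(x+\beta,1)$ is rational, and $d=(x,1)=b-\beta$ is algebraic. Define $M'$, $b'$, $d'$ in the same way. Extend $\phi$ to $H_\Q(M)=H_1(A,\Q)\oplus\Q b$ by $\phi b=b'$. Then $\phi d=d'$. Let $N$ be the support of $d$. By Proposition \ref{key} it comes from a submotive, on which $\phi$ is a morphism.

If $\beta$ is rational, then $N=\Q d$ has weight zero, and (\ref{wt0}) gives $x\in W$.

Suppose now that $\beta$ is not rational. If $N\cap H_1(A,\Q)$ were zero, $N$ would be a line. As the last coordinate of $d$ is $1$, the vector $d$ would be rational, and so would $\beta$. Hence $N\cap H_1(A,\Q)$ is the homology of a nonzero abelian subvariety, which is $A$ since $A$ is simple. Therefore $\phi:H_1(A,\Z)\to H_1(A',\Z)$ is a morphism of Hodge structures. Being bijective, it comes from an isomorphism.
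\end{proof}

\subsubsection*{Proof of Theorem \ref{two}}

Apply Lemma \ref{pair} to the fibres at two exceptional points, possibly equal, with $\phi$ the identity of $H_\Z$. This gives (ii), and one inclusion in (i). Conversely, let $\beta\in H_\Q$ and $x(s)\in W_s(k)$. Then $y(\tilde s)$ is the sum of $x(s)$ and of a torsion point, so it is algebraic. \qed

\subsubsection*{Proof of Corollary \ref{RH}}

Let $J$ be the Jacobian of $X$. The group $\tilde J$ is the moduli space, over $k$, of line bundles with connection on $X$ \cite{MM}. Its Lie algebra is $H^1_\dR(X)$, and its period lattice is $H^1(X,2\pi i\Z)$. With a suitable sign convention, the point $\exp_{\tilde J}(\beta)$ has monodromy $\gamma\mapsto e^{\beta(\gamma)}$. This character has finite order exactly when $\beta$ is rational.

We may thus apply Lemma \ref{pair}(ii) with $x=x'=0$ and $\phi=(h^{-1})^*$. It shows that $\phi$ comes from an isomorphism of the Jacobians. This isomorphism respects the principal polarizations, because $h$ preserves the cup product. Torelli's theorem concludes the proof. \qed

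\section{Finiteness of exceptional sets}

\subsection{The linear case}

We use the following standard property of $\Hom$ schemes.

\begin{Fact}\label{hom}
Let $(\mathcal A,\lambda)$ be a polarized abelian scheme over $T$, and let $(A_0,\mu)$ be a polarized abelian variety over $k$. The homomorphisms $h:A_0\to\mathcal A_t$ such that $h^*\lambda_t=\mu$ are represented by a finite $T$-scheme.
\end{Fact}

Indeed, this scheme is of finite type because the graphs have a fixed Hilbert polynomial. It is unramified by rigidity, and proper because homomorphisms of abelian schemes extend over discrete valuation rings.

\subsubsection*{Proof of Theorem \ref{leaf}}

If $\Lambda$ has no algebraic point, we take $Z=\emptyset$. Otherwise fix an algebraic point $(t_0,d_0)\in\Lambda$, and put $M=\mathcal M_{t_0}$. By Proposition \ref{key}(i), there are a $1$-motive $M_0=[\Z^{m_0}\to B_0]$ over $k$ and a morphism $i:M_0\to M$, injective on $H_\Q$, whose image in $H_\Q(M)$ is the support of $d_0$. After multiplying $i$ by an integer, we may assume that it is a true morphism of $1$-motives. There is a unique $\delta\in H_\dR(M_0)$ such that $i(\delta)=d_0$.

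Let $A_0$ be the abelian quotient of $B_0$, and let $(\mathcal A,\lambda)$ be that of $\mathcal B$. Denote by $i^{lat}$, $i^{ab}$, $i^{tor}$ the maps induced by $i$ on the lattices, the abelian quotients and the tori. Morphisms are strict for the weight filtration, so $i^{ab}$ has finite kernel. Hence $\mu=(i^{ab})^*\lambda_{t_0}$ is a polarization of $A_0$. Call a morphism $f:M_{0,\C}\to\mathcal M_t$, where $t\in T(\C)$, \emph{admissible} if
$$f^{lat}=i^{lat},\qquad f^{tor}=i^{tor},\qquad(f^{ab})^*\lambda_t=\mu .$$

\vspace{2mm}\noindent
\emph{Claim 1.} Every algebraic point of $\Lambda$ has the form $(t,f(\delta))$ with $f$ admissible.

\noindent
\emph{Proof.} Let $(t,d)$ be such a point. Parallel transport along a suitable path gives an isomorphism $\phi:H_\Z(M)\to H_\Z(\mathcal M_t)$ with $\phi d_0=d$. By Proposition \ref{key}(ii), $\phi\circ i$ is a morphism of mixed Hodge structures. It respects the integral lattices, so it is induced by a morphism $f$ of complex $1$-motives \cite[10.1.3]{D3}. We have $f(\delta)=\phi d_0=d$. The graded pieces of weights $0$ and $-2$ of $H_\Z(\mathcal M)$ are constant local systems, and the Riemann form of $\lambda$ is flat. Hence $f$ is admissible.

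\vspace{2mm}\noindent
\emph{Claim 2.} There are a finite $T$-scheme $\mathcal H$ over $k$ and a morphism $F:M_0\times\mathcal H\to\mathcal M\times_T\mathcal H$ whose specializations at the points of $\mathcal H(\C)$ are exactly the admissible morphisms.

\noindent
\emph{Proof.} Start with the finite $T$-scheme $\mathcal H_0$ of Fact \ref{hom}, and with its universal homomorphism $h$. Let $r$ be the toric rank of $\mathcal B$. The pair $(i^{tor},h)$ comes from a homomorphism $B_0\to\mathcal B$ if and only if the two extensions $h^*\mathcal B$ and $i^{tor}_*B_0$ of $A_0$ by $\Gm^r$ are isomorphic. By the Barsotti--Weil formula, these extensions are given by two morphisms $\mathcal H_0\to(A_0^\vee)^r$. Let $\mathcal H_1$ be the closed subscheme on which these morphisms agree.

Over $\mathcal H_1$, the homomorphism $B_0\to\mathcal B$ exists. It is unique, since an abelian scheme has no nonzero homomorphism to a torus. Its compatibility with $i^{lat}$ is the equality of $m_0$ pairs of sections of $\mathcal B$. This defines the closed subscheme $\mathcal H\subset\mathcal H_1$ that we want.

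\vspace{2mm}

Let $Y_1,\dots,Y_q$ be resolutions of the reduced irreducible components of $\mathcal H$. They are smooth connected varieties over $k$, proper over $T$. On each of them, the de Rham realization of $F$, applied to $\delta$, gives a $T$-morphism
$$\psi_l:Y_l\to\mathcal V,$$
defined over $k$. It is proper, so its image is closed.

The Betti realization of $F$ is a morphism from the constant local system $H_\Z(M_0)$ to the pull-back of $H_\Z(\mathcal M)$. So $\psi_l$ is a flat section over $Y_l$. Since $Y_l(\C)$ is connected, $\psi_l(Y_l(\C))$ lies in a single leaf.

Let $Z$ be the union of those images $\psi_l(Y_l)$ for which this leaf is $\Lambda$. Then $Z(\C)\subset\Lambda$. By Claims 1 and 2, every algebraic point of $\Lambda$ lies in some $\psi_l(Y_l(\C))$, and hence in $Z$. \qed

\subsection{Logarithmic equations}

The equation $\dl_G(y)=a$ is not linear over $S$. We embed it in a Gauss--Manin connection by taking $G$ itself as the base.

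\subsubsection*{Proof of Theorem \ref{HL}}

Write $a$ as in (\ref{baker}), and let $T$ be the total space of $G$. For $z\in T$ above $s\in S$, consider the $1$-motive $\mathcal M_z=[\Z^{m+1}\to B_s]$ defined by
$$\tilde u(e_0)=z,\qquad\tilde u(e_j)=g_j(s)\quad(1\leq j\leq m).$$
This is a $1$-motive over $T$. In the coordinates (\ref{real}), the formula
$$d(z)=\big(x(s);\ 1,-c_1,\dots,-c_m\big)$$
defines a section $d:T\to\mathcal V$ over $k$.

Locally on $T(\C)$, choose logarithms. The sections $b_0=(\log z,e_0)$ and $b_j=(\log g_j,e_j)$ belong to $H_\Z(\mathcal M)$, so they are flat. We have
$$d=b_0-\sum_{j=1}^mc_jb_j-\theta(z),\qquad\text{where}\qquad\theta(z)=\log z-x-\sum_{j=1}^mc_j\log g_j\in H_\C .$$
Thus $d$ is flat along a holomorphic arc in $T$ if and only if $\theta$ is constant along it. By (\ref{sol}), this means that the arc stays in the graph of a local solution of $\dl_G(-)=a$.

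In particular, $d(y(\tilde S))$ is contained in a leaf $\Lambda$. Let $Z\subset\Lambda$ be given by Theorem \ref{leaf}, and let $Y=d^{-1}(Z)$. This is a closed subvariety of $T$ over $k$, which contains $y(\tilde s)$ for every exceptional point $\tilde s$.

Suppose that the exceptional set is infinite. Then one of the points $y(\tilde s)$ is not isolated in $Y$, so it lies on an irreducible curve $\Gamma\subset Y$ defined over $k$. Consider an analytic branch of $\Gamma$ at this point. Along this branch, the coordinates of $d$ in a flat basis are holomorphic. They take their values in one orbit of $\pi_1(T(\C))$, which is a countable set, so they are constant. Hence the branch lies in the graph of the local solution through $y(\tilde s)$, which is $y$. The graph of $y$ near $\tilde s$ is therefore a branch of $\Gamma$, and $y$ is algebraic over $K$. \qed

\subsection{Discussion of general right-hand sides}

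Let $a\in LG(S)$ be arbitrary. The difference of two solutions of $\dl_G(y)=a$ solves the equation with right-hand side $0$, which is of Baker type. So Theorem \ref{HL} still gives the following: if two solutions have common exceptional points above infinitely many points of $S$, their difference is algebraic over $K$.

For a single solution our method stops. The integration constant now involves integrals of periods along paths in $S$, and in general these are not periods of $1$-motives.

\begin{Question}
Does Theorem \ref{HL} hold for every $a\in LG(S)$?
\end{Question}

\section{Manin kernels}

In this section $B=A$ is traceless. Theorem \ref{kernel} is not a special case of Theorem \ref{HL}. The section $y_\beta$ determines $\beta$ only modulo $H_\Z+U$, and algebraic initial data at two points may come from two different horizontal lifts to $\tilde A$. We remove this ambiguity with idempotents which kill $U$.

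\subsection{The unitary part}

If $y_\beta=0$, the image of $\beta$ in $LA$ is a continuous section of the period lattice, so $\beta\in H_\Z+U$. The converse is clear. Hence
\begin{equation}\label{tors}
y_\beta=0\iff\beta\in H_\Z+U,\qquad\quad y_\beta\text{ is torsion}\iff\beta\in H_\Q+U .
\end{equation}

\begin{Lemma}\label{lift}
If $y_\beta$ has algebraic initial data at $\tilde s$, there is $\ell\in\beta+U$ such that $\exp_{\tilde A_s}(\ell)\in\tilde A_s(k)$.
\end{Lemma}

\begin{proof}
For $P\in\tilde A_s(\C)$, let $j_n(P)$ be the $n$-jet at $s$ of the projection to $A$ of the horizontal section through $P$. Since the $\partial$-structure is algebraic and defined over $k$, each $j_n$ is a morphism over $k$. The set of $P$ such that $j_n(P)$ is the $n$-jet of $y_\beta$ for all $n$ is thus a closed subvariety over $k$. It contains $\exp_{\tilde A_s}(\beta)$, so it has a $k$-point $\exp_{\tilde A_s}(\ell)$. Then $y_\ell=y_\beta$. By (\ref{tors}), we may change $\ell$ by a period so that $\ell\in\beta+U$.
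\end{proof}

We recall two results of Deligne. First, the monodromy representation on $H_\Q$ is semisimple, and the centre $R$ of its commutant acts by morphisms of Hodge structures at every point \cite[\S 4.2]{D2}. Second, a polarizable complex variation of Hodge structure on $S$ is a direct sum of terms $V\otimes V'$, with $V$ an irreducible local system and $V'$ a constant Hodge structure. Here each $V$ carries a polarizable variation, which is unique up to renumbering \cite[Proposition 1.13]{D87}.

The algebra $R$ is a product of number fields. Let $e_\sigma\in R\otimes k$ be its primitive idempotents, indexed by the homomorphisms $\sigma:R\to k$. The spaces $H_\sigma=e_\sigma H_\C$ are the isotypic components of the monodromy. Call $\sigma$ \emph{unitary} if the monodromy group of $H_\sigma$ is relatively compact, and let $\Sigma$ be the set of those $\sigma$ which are \emph{not} unitary.

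\begin{Lemma}\label{unitary}
(i) For every $\tilde s\in\tilde S$, we have
$$U=\{w\in W_{\tilde s}:\ e_\sigma w=0\text{ for all }\sigma\in\Sigma\}.$$

(ii) Every simple factor of $R$ has an embedding which belongs to $\Sigma$.
\end{Lemma}

\begin{proof}
(i) The space $U$ is stable under monodromy. The flat Hermitian form given by a polarization is definite on $W_{\tilde s}$, and hence on $U$. So the irreducible constituents of $U$ are unitary, and $e_\sigma U=0$ for $\sigma\in\Sigma$.

Conversely, a unitary local system is a polarized variation with a single Hodge type. By the uniqueness recalled above, the Hodge filtration of $H_\sigma$ is flat when $\sigma$ is unitary. That is, $W_{\tilde s}\cap H_\sigma\subset U$. Since $W_{\tilde s}$ is stable under $R$, it is the sum of its intersections with the $H_\sigma$, and (i) follows.

(ii) Otherwise, the corresponding summand of $H_\Q$ has a relatively compact monodromy group preserving a lattice. This group is then finite. By the theorem of the fixed part, the corresponding nonzero abelian subscheme of $A$ becomes constant on a finite covering of $S$. This contradicts tracelessness.
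\end{proof}

\subsection{The theorem of the kernel and independence}

For $\beta\in H_\C$ and $\sigma\in\Sigma$, put
$$v_\sigma(\beta)=(-e_\sigma\beta,\ e_\sigma)\in(H_\Q\oplus R)\otimes\C .$$
Let $\hat N(\beta)\subset H_\Q\oplus R$ be the support of these vectors, and let
$$N(\beta)=\hat N(\beta)\cap H_\Q .$$
These two spaces are defined without reference to any point of $\tilde S$.

Suppose now that $y_\beta$ has algebraic initial data at $\tilde s$. Choose $\ell$ as in Lemma \ref{lift}, and put $P=\exp_{\tilde A_s}(\ell)$. The order $\mathcal O=R\cap\End(H_\Z)$ acts on $A_s$ and on $\tilde A_s$, by endomorphisms defined over $k$. Let $M=[\mathcal O\to A_s]$ be the $1$-motive given by $\tilde u(\alpha)=\alpha P$. By (\ref{real}), the map
$$\iota:H_\Q\oplus R\to H_\Q(M),\qquad\iota(h,z)=(h+z\ell,\ z),$$
is an isomorphism. For $\sigma\in\Sigma$ we have $e_\sigma\ell=e_\sigma\beta$, by Lemma \ref{unitary}(i). Therefore
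\begin{equation}\label{alg}
\iota(v_\sigma(\beta))=(0,e_\sigma)\in H_\dR(M).
\end{equation}

\begin{Lemma}\label{N}
Suppose that $y_\beta$ has algebraic initial data at some point.

(i) At every such point, $N(\beta)$ is a Hodge substructure of $H_\Q$. The Hodge structure so induced on $N(\beta)$ does not depend on the point.

(ii) If $N(\beta)=0$, then $y_\beta$ is torsion.
\end{Lemma}

\begin{proof}
(i) Let $\tilde s,\tilde s'$ be two such points, with associated data $(M,\iota)$ and $(M',\iota')$. By (\ref{alg}), Proposition \ref{key} applies to $D=\{\iota(v_\sigma(\beta)):\sigma\in\Sigma\}$ and $\phi=\iota'\iota^{-1}$. So $\iota(\hat N(\beta))$ comes from a submotive of $M$, on which $\phi$ is a morphism. The part of weight $-1$ of this submotive is $N(\beta)$, and $\phi$ is the identity on $H_\Q$. This proves (i).

(ii) Each $v_\sigma(\beta)$ is an eigenvector of $R$, so the support $\hat N(\beta)$ is an $R$-submodule. Its projection to $R$ is an ideal, whose complexification contains $e_\sigma$ for all $\sigma\in\Sigma$. By Lemma \ref{unitary}(ii), this ideal is $R$. If $N(\beta)=0$, the projection $\hat N(\beta)\to R$ is therefore bijective, and
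$$\hat N(\beta)=R\cdot(-\rho,1)\qquad\text{for some }\rho\in H_\Q .$$
Comparing with $v_\sigma(\beta)$, we get $e_\sigma\beta=e_\sigma\rho$ for all $\sigma\in\Sigma$.

On the other hand, the submotive attached to $\hat N(\beta)$ has weight zero, and its realization contains $\iota(-\rho,1)=(\ell-\rho,1)$. By (\ref{wt0}), $w=\ell-\rho$ lies in $W_{\tilde s}$. We have just seen that $e_\sigma w=0$ for $\sigma\in\Sigma$. So $w\in U$ by Lemma \ref{unitary}(i). Hence $\beta\in\rho+U$, and $y_\beta$ is torsion by (\ref{tors}).
\end{proof}

\subsubsection*{Proof of Theorem \ref{kernel}}

We may assume that $E$ contains a point $\tilde s_0$. By Lemma \ref{N}, $N(\beta)$ is the rational homology of a nonzero abelian subvariety $C\subset A_{s_0}$. Moreover, for every $\tilde s\in E$, the inclusion $N(\beta)\cap H_\Z\subset H_\Z$ is induced by an embedding $h_{\tilde s}:C\to A_s$.

If $A_{s_0}$ is simple, then $N(\beta)=H_\Q$, and all the points of $E$ have the same period.

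In general, fix a polarization $\lambda$ of $A/S$. Its Riemann form is flat, so the polarization $\mu=h_{\tilde s}^*\lambda_s$ of $C$ does not depend on $\tilde s\in E$. Hence the image of $E$ in $S$ lies in the image of the finite $S$-scheme attached to $(C,\mu)$ by Fact \ref{hom}. If it were infinite, a component of that scheme would dominate $S$. We would get a homomorphism with finite kernel from the constant abelian variety $C$ to $A$, over $K^{alg}$. This contradicts tracelessness. \qed

\subsubsection*{Proof of Theorem \ref{indep}}

After replacing $S$ by a finite \'etale covering, which does not change $\tilde S$, we may assume that all the geometric endomorphisms of the generic fibre are defined over $S$.

\vspace{2mm}\noindent
\emph{Step (I).} We show that $y_1+\dots+y_n$ is not torsion.

Write $y_i=y_{\beta_i}$. If the sum is torsion, then $\sum\beta_i\in\rho+U$ for some $\rho\in H_\Q$. Let $(M_i,\iota_i)$ be the data attached to $y_i$ at $\tilde s_i$. Through the $\iota_i$, we identify $H_\Q(M_1\oplus\dots\oplus M_n)$ with $(H_\Q\oplus R)^n$. By (\ref{alg}), the vectors
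$$\big(v_\sigma(\beta_1),\dots,v_\sigma(\beta_n)\big),\qquad\sigma\in\Sigma,$$
are algebraic. Let $\hat N$ be their support. It comes from a submotive, by Proposition \ref{key}(i).

Since $\sum_ie_\sigma\beta_i=e_\sigma\rho$ for $\sigma\in\Sigma$, the space $\hat N$ is contained in
$$\Big\{(h_i,z_i)_{1\leq i\leq n}:\ z_1=\dots=z_n,\quad\sum_ih_i=-z_1\rho\Big\}.$$
So $\hat N\cap H_\Q^n$ is contained in the kernel of the sum map $H_\Q^n\to H_\Q$. It is also the homology of an abelian subvariety of $A_{s_1}\times\dots\times A_{s_n}$. As the factors have no common isogeny factor, this subvariety is a product $C_1\times\dots\times C_n$. The sum map is injective on each $H_1(C_i,\Q)$, so all the $C_i$ are zero.

Thus $\hat N$ has weight zero, and so does its image $\hat N(\beta_1)$ under the first projection. By Lemma \ref{N}(ii), $y_1$ is torsion, a contradiction.

\vspace{2mm}\noindent
\emph{Step (II).} Let $\alpha\in\End(A)$ be nonzero. It is an isogeny defined over $k$, so $\alpha y_i$ is again a nontorsion point of $A^\sharp$ with algebraic initial data at $\tilde s_i$. We may apply Step (I) to any nonempty subfamily. It follows that $\sum\alpha_iy_i$ is nontorsion whenever the $\alpha_i\in\End(A)$ are not all zero.

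\vspace{2mm}\noindent
\emph{Step (III).} The rest is a standard argument. We use three known facts.
\begin{itemize}
\item The group $A^\sharp$ is one-based, by Hrushovski and Sokolovi\'c; see \cite{Hr}, \cite{PZ}.
\item The group $(A^\sharp)^n=(A^n)^\sharp$ is the smallest Zariski dense definable subgroup of $A^n$ \cite[\S 2.4]{BP}.
\item The points of $A^\sharp$ over $F=\C(S)^{alg}$ are torsion \cite[Fact 2.12]{BP}.
\end{itemize}

Put $y=(y_1,\dots,y_n)$. By one-basedness, the type of $y$ over $F$ is the generic type of a coset, defined over $F$, of a connected definable subgroup $\Delta\subset(A^\sharp)^n$. Suppose that $\Delta$ is a proper subgroup. Then it is not Zariski dense in $A^n$. Since $A$ is simple, some nonzero homomorphism $(\alpha_1,\dots,\alpha_n):A^n\to A$ kills $\Delta$. The point $\sum\alpha_iy_i$ of $A^\sharp$ is then rational over $F$, so it is torsion. This contradicts Step (II). Hence $y$ is generic in $(A^\sharp)^n$. \qed

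\subsubsection*{Proof of Corollary \ref{picard}}

The Legendre curve is traceless, its fibres are simple, and $U=0$. So the section $y$ with abscissa $X_\nu$ is nontorsion by (\ref{tors}). The Painlev\'e equation has rational coefficients, and is regular where $X\notin\{0,1,t,\infty\}$. Hence at an algebraic point of $X_\nu$, all the Taylor coefficients of $X_\nu$ are algebraic, and so are those of $Y=\sqrt{X(X-1)(X-t)}$. Thus $y$ has algebraic initial data there.

Two points of the upper half plane with the same period are equal, so (i) follows from Theorem \ref{kernel}. Part (ii) follows from Theorem \ref{indep}, since the differential field generated by $y$ over $\C(t)$ is algebraic over $\C(t,X_\nu,dX_\nu/dt)$. \qed

\subsection{A counterexample}

We end by showing that in Theorem \ref{kernel} and Corollary \ref{picard}, it is not enough to ask that the \emph{value} of the solution be algebraic. The mechanism is the one behind Wolfart's infinite exceptional sets for hypergeometric functions \cite{Wo}.

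On the Legendre curve, let $\gamma_1,\gamma_2$ be the basis of $H_\Z$ which gives the periods $\omega_1,\omega_2$. Take $\beta=i\gamma_1$, so that $y_\beta=\exp(i\omega_1)$ is a nontorsion point of the Manin kernel.

If $\tau\in\Q(i)$, then $i\in\Q+\Q\tau$. So $y_\beta(\tau)$ is a torsion point of a curve with complex multiplication, and both $t=\lambda(\tau)$ and $y_\beta(\tau)$ are algebraic. The values of $t$ obtained in this way are dense in $\C$.

However, $R=\Q$ here, and the support of the vector $(-i\gamma_1,1)$ is $\Q\gamma_1\oplus\Q$. So $N(\beta)=\Q\gamma_1$ has dimension one, and cannot be a Hodge substructure of weight $-1$. By Lemma \ref{N}(i), $y_\beta$ has algebraic initial data nowhere. Consequently $dX_{(i,0)}/dt$ is transcendental at every $\tau\in\Q(i)$ in the upper half plane at which $X_{(i,0)}\notin\{0,1,t,\infty\}$.

\end{document}
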